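\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,noend,ruled]{algorithm2e}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\Slot}{\mathsf{Slot}}
\newcommand{\Rec}{\mathsf{Record}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\SR}{\textnormal{\textsc{StationaryRace}}}
\newcommand{\Race}{\textnormal{\textsc{Race}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Online Weighted Matching:\\ Approaching $1-1/e$ on Graphs without Short Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

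\begin{abstract}
The optimal competitive ratio of unweighted online bipartite matching is $1-1/e$.
It is a central open question whether this ratio survives the introduction of edge
weights under free disposal, where the best announced guarantee is $0.6$.
We answer the question in the limit of large girth.
We give a randomized algorithm that is
$\bigl(1-1/e-O(\sqrt{\log g/g})\bigr)$-competitive on every graph of girth at least $g$,
with unit capacities, arbitrary weights and degrees, and adversarial arrivals.
We also show that no algorithm beats $1-1/e$ at any girth.
Thus, if weights make online matching harder, they can do so only through short cycles.
The algorithm is built on a selection rule that responds to past assignments
while keeping the states of all offline vertices exactly independent.
The question remains open for graphs with short cycles.
\end{abstract}

\section{Introduction}
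\label{sec:intro}

In online bipartite matching, a set of advertisers is known at the outset and
impressions arrive one at a time. Each impression reveals its edges and must be
assigned immediately. Karp, Vazirani, and Vazirani~\cite{KVV90} proved that the optimal
competitive ratio for unweighted graphs is $1-1/e$, and Aggarwal et al.~\cite{AGKM11}
obtained the same ratio with weights on the advertisers.
In advertising markets, however, the value of an assignment depends on both of its
endpoints, so the weights belong on the edges.

\textbf{Free Disposal Assumption.}
With edge weights, an early assignment can block a far more valuable one, and no
constant ratio is possible. The standard remedy, due to Feldman et al.~\cite{FKMMP09},
lets an advertiser receive many impressions and counts only the heaviest.
The greedy algorithm is then $1/2$-competitive, and a ratio of $1-1/e$ is achievable
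if impressions are divisible or capacities tend to infinity.
For indivisible impressions and unit capacities, Fahrbach and Zadimoghaddam~\cite{FZ17}
were the first to beat greedy. The ratio has since been raised several times,
but it is still unknown whether weights cost anything at all.
The answer is not a foregone conclusion: for the closely related AdWords problem,
indivisibility was recently shown to push the ratio below $1-1/e$~\cite{PZ26}.

\subsection{Our Contributions}

We determine the optimal ratio in the limit of large girth.
(The girth of a graph is the length of its shortest cycle.)

\begin{theorem}
\label{thm:intro}
For every $g\ge 4$, there is a randomized algorithm for online weighted bipartite
matching with free disposal whose competitive ratio on graphs of girth at least $g$ is
\[
  1-\frac1e-O\!\left(\sqrt{\frac{\log g}{g}}\right).
\]
\end{theorem}

\begin{theorem}
\label{thm:hard}
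For every $g$, no randomized algorithm has a competitive ratio greater than $1-1/e$
on graphs of girth at least $g$, even if all weights are equal.
\end{theorem}

Theorem~\ref{thm:intro} places no restriction on the weights, the degrees, or the
arrival order. To our knowledge, no ratio above $0.6$ was previously known for any
value of $g$. The theorem also gives a guarantee on arbitrary graphs.

\begin{corollary}
\label{cor:general}
For every $g\ge4$, there is an online algorithm that on every graph earns in
expectation at least $1-1/e-O(\sqrt{\log g/g})$ times the maximum weight of a matching
that uses no edge of a cycle shorter than $g$.
\end{corollary}

\begin{proof}
Examine the edges as they arrive, and ignore each edge that would close a cycle
shorter than $g$ with the edges kept so far. Apply Theorem~\ref{thm:intro} to the
kept graph, which contains every edge that lies on no such cycle.
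\end{proof}

These results fall short of settling the problem. They do not improve the worst-case
ratio over all graphs, and our unoptimized bound exceeds $0.6$ only when the girth is
in the millions. Their content is that the optimal ratio is approached without any
large-market assumption, and that instances forcing a fixed gap below $1-1/e$ must contain
cycles of bounded length.

The proof has three ingredients. The first is a selection rule, the \emph{race}.
It favors advertisers that are due for a new impression and sends the winner to the
back of its queue, and yet it leaves the queue positions of all advertisers
independent and uniform. The second is an inequality showing that an advertiser who
races against independent opponents loses nothing relative to the fractional
primal-dual analysis, however large its share of an impression is.
The third is a proof that correlations decay with distance.
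Independence makes every step of the algorithm a contraction in $L^2$, so very rare
resets suffice for decay, even though the number of paths that carry
correlation grows exponentially.

\subsection{Related Works}

We describe the work closest to ours and refer to~\cite{HTW24} for a survey.

\textbf{Unit Capacities.}
The $0.501$-competitive algorithm of~\cite{FZ17} led to online correlated selection
and a ratio of $0.5086$~\cite{FHTZ22}. Stronger selection schemes gave
$0.519$~\cite{GHHNYZ21} and $0.5368$~\cite{BC21}.
Huang, Patton, Yang, and Zhao~\cite{HPYZ26} reached $0.556$ by racing exponential clocks
that each advertiser generates on its own. Farhadi and Hajiaghayi~\cite{FH26}
independently reached $0.556$, and the title under which their preprint is now listed
announces $0.6$. These guarantees hold for all graphs.
For complete graphs with product weights, see~\cite{CHN14}.
Like~\cite{FZ17}, we steer the algorithm with expectations over all of its branches.
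Like~\cite{FH26,HPYZ26}, we keep track of a distribution over hidden states in the dual
and balance the resulting prices. Our states differ in that they depend on who wins
and are reordered according to the weights.

\textbf{Large Capacities.}
Our dual variable is the exponentially weighted average of~\cite{FKMMP09}, and we analyze
it one weight level at a time, as in~\cite{DHKMY16}.
Balance-type algorithms for AdWords with small bids go back to~\cite{MSVV07}.

\textbf{Stationarity and Correlation Decay.}
Maintaining a prescribed law of the state is the design principle of stationary
contention resolution schemes~\cite{ANN26}. Cheng~\cite{Che26} maintains conditionally
independent ranks to obtain $1-1/e$ for reusable resources with a common duration.
Correlation decay on locally tree-like graphs was used for online edge coloring by
Kulkarni et al.~\cite{KLSST22}, through tree recurrences. We instead use an
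exponentially weighted norm, an idea borrowed from Combes and Thomas~\cite{CT73}.

\section{Preliminaries}
\label{sec:prelim}

Let $A$ be the set of advertisers, and identify the impressions with their arrival times
$1,\dots,n$. Impression $i$ reveals its neighborhood $N(i)\subseteq A$ and a weight
$w_{i,a}>0$ for each $a\in N(i)$. It is then assigned to a neighbor or discarded.
We set $w_{i,a}=0$ for non-edges and $w_{0,a}=0$.
The value $\ALG$ is the sum over the advertisers of the largest weight each has received,
and $\OPT$ is the maximum weight of a matching.
The instance is fixed independently of the algorithm's random choices, and an algorithm is
$\gamma$-competitive on a class of instances if $\E[\ALG]\ge\gamma\,\OPT$ throughout the class.
We treat real arithmetic as exact and make no claim about running time.

A cycle is \emph{forward} if it can be written as
$a,i_1,b_1,i_2,\dots,b_{k-1},i_k,a$ with impressions $i_1<i_2<\dots<i_k$.
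Its length is $2k$. Only short forward cycles obstruct our analysis.

The algorithm has one parameter, an integer $m\ge20$. We put
\[
  \Gamma=1-\frac1e,\qquad \gamma=\Gamma-\frac{12}{m},\qquad K=m^2,\qquad \rho=\frac1{m^2}.
\]
Divide $(0,1)$ into $K$ intervals of equal length, called \emph{slots} and numbered
from left to right by $[K]=\{1,\dots,K\}$.
A \emph{profile} is a vector $\pi\in\R_{\ge0}^K$, which we also view as a step function on $(0,1)$.
Define
\[
  \mu(\pi)=\int_0^1\pi(r)\,dr,\qquad \alpha(\pi)=\int_0^1\pi(r)e^{-r}\,dr .
\]
Clearly $\alpha(\pi)\le\mu(\pi)\le e\,\alpha(\pi)$.
Since $e^{-r}$ is decreasing, Birkhoff's theorem and the rearrangement inequality give
\begin{equation}
\label{eq:rearr}
  \alpha(D\pi)\ge\alpha(\pi)\quad
  \text{if $\pi$ is nondecreasing and $D$ is a doubly stochastic matrix.}
\end{equation}
In particular, sorting a profile into nondecreasing order preserves $\mu$ and does not increase $\alpha$.

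\section{The \SR{} Algorithm}
\label{sec:alg}

Each advertiser $a$ occupies a random slot $\Slot_a$ and keeps a random $\Rec_a$,
which is either $0$ or an impression assigned to $a$.
It also has a nondecreasing profile $\pi_a$. The entry $\pi_a(z)$ is intended to be the
expected weight of the record given that $\Slot_a=z$, so an advertiser in a low slot
has little to lose from a replacement.

When an impression arrives, the algorithm uses the profiles to divide it fractionally
and rounds the shares to multiples of $1/m$. The advertisers with a nonzero share then
race for the impression or, with small probability, are reset.
Algorithm~\ref{alg:main} gives the details. The procedure \Race{} is defined in
Section~\ref{sec:race}, and the updated profiles $\widetilde\pi_a[x]$ and $\pi_a[x]$
are defined in Section~\ref{sec:profiles}.

\begin{algorithm}[ht]
\caption{$\SR(m)$}
\label{alg:main}
\DontPrintSemicolon
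For each $a\in A$, draw $\Slot_a\in[K]$ uniformly and independently, and set $\Rec_a\gets0$, $\pi_a\gets0$\;
\For{$i=1,\dots,n$}{
  Choose $(x_{i,a})_{a\in N(i)}\ge0$ with sum at most $1$ to maximize
  $\sum_{a}\int_0^{x_{i,a}}\bigl(\gamma w_{i,a}-\alpha(\pi_a[x])\bigr)\,dx$\;
  Give the remaining share to a new dummy advertiser with a fresh uniform slot\;
  Round the shares to multiples $\Y_{i,a}$ of $1/m$ that sum to $1$, and let $J\gets\{a:\Y_{i,a}>0\}$\;
  \eIf{a fresh coin of bias $\rho$ shows heads}{
    Discard $i$. For each $a\in J$, redraw $\Slot_a$ uniformly and set $\Rec_a\gets0$\;
  }{
    For each $a\in J$, draw a uniform position $r_a$ in $\Slot_a$\;
    Run \Race{} on $J$ with speeds $\Y_{i,a}$, obtaining a winner $a^*$ and positions $r'_a$\;
    \If{$a^*$ is not the dummy}{
      Assign $i$ to $a^*$. If $\pi_{a^*}(\Slot_{a^*})\le w_{i,a^*}$, set $\Rec_{a^*}\gets i$\;
    }
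    For each $a\in J$, set $\Slot_a$ to the slot that contains $r'_a$\;
  }
  \For{$a\in N(i)$}{
    Move $\Slot_a$ by the permutation that sorts $\widetilde\pi_a[x_{i,a}]$, and set $\pi_a\gets\pi_a[x_{i,a}]$\;
  }
}
\end{algorithm}

Ties are broken deterministically. The rounding is by systematic sampling:
lay the shares end to end on $[0,1)$, place $m$ points with spacing $1/m$ and a uniform offset,
and let $m\Y_{i,a}$ count the points in the share of $a$.
Thus $\Y_{i,a}$ is one of the multiples of $1/m$ adjacent to $x_{i,a}$, and it has mean $x_{i,a}$.
We set $x_{i,a}=\Y_{i,a}=0$ for $a\notin N(i)$.
The following invariant is proved in Appendix~\ref{app:alg}.

\begin{lemma}
\label{lem:invariant}
The shares $x_{i,a}$, the profiles, and the sorting permutations depend only on the instance.
After every step the slots are independent and uniform, even conditioned on all rounded
shares and reset coins.
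\end{lemma}

\subsection{The Race}
\label{sec:race}

The input to \Race{} is a finite set $J$ with positions $r_b\in(0,1)$ and speeds $y_b>0$
that sum to one. It proceeds as follows.
\begin{enumerate}
\item Let $\theta=\min_{b\in J}\,(-\ln(1-r_b))/y_b$. The minimizer is the winner.
\item Set $u_b=1-(1-r_b)e^{y_b\theta}$ for each loser, and $u_b=1$ for the winner.
\item Draw a fresh $\theta'\sim\mathrm{Exp}(1)$, and output $r'_b=u_b\,e^{-y_b\theta'}$ for every $b\in J$.
\end{enumerate}

\begin{lemma}
\label{lem:race}
If the positions $r_b$ are independent and uniform, then $b$ wins with probability $y_b$,
and the new positions $r'_b$ are independent and uniform.
\end{lemma}

The proof is also in Appendix~\ref{app:alg}.
A \emph{solo race} is a race seen by one participant, of speed $y$ and position $r$,
whose opponents have fresh independent uniform positions.
The minimum over the opponents in step~1 is then exponential with rate $1-y$.
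Hence the law of the outcome for this participant depends only on $y$ and $r$.

\subsection{Updating the Profiles}
\label{sec:profiles}

Fix an advertiser with current profile $\pi$ and an arriving edge of weight $w$.
For $y\in(0,1]$, draw $r$ uniformly from $(0,1)$ and run a solo race with speed $y$.
Let $r'$ be the new position, and let
\begin{equation}
\label{eq:V}
  \V=\begin{cases}\max\{\pi(r),w\}&\text{if the advertiser wins,}\\ \pi(r)&\text{otherwise.}\end{cases}
\end{equation}
Let $R_y\pi$ be the profile whose $z$-th entry is $\E[\V\mid r'\text{ lies in slot }z]$,
and put $R_0\pi=\pi$.
For $x\in[0,1]$, let $\Y$ be the unbiased rounding of $x$ to an adjacent multiple of $1/m$, and define
\[
  \widetilde\pi[x]=\E\bigl[(1-\rho\,\mathbf 1_{\Y>0})\,R_{\Y}\pi\bigr].
\]
The profile $\pi[x]$ is $\widetilde\pi[x]$ sorted into nondecreasing order.
It is continuous in $x$, so the maximum in line~3 of Algorithm~\ref{alg:main} is attained.

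\subsection{Intuition for Approaching $1-1/e$}

The fractional algorithm stores one unit of impressions per advertiser in a queue sorted
by weight, and new mass pushes out the lightest mass at the front.
In our algorithm, an advertiser holds a single random point of this queue.
An impression should go to an advertiser near the front, which should then move to the back.
Doing only this would make the positions dependent, because exactly one participant
moves back. Step~3 of the race is step~1 run in reverse from the other end of the queue,
and the common random factor that it introduces cancels the dependence exactly.

One difficulty remains. Although the positions are independent, the \emph{record} of an
advertiser is correlated with the positions of the others, so its races are not
quite solo races. To matter, this correlation must leave the advertiser through one
impression and return through a later one. It must therefore travel around a forward cycle,
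and the resets weaken it at every impression on the way.

\section{Analysis of the Competitive Ratio}
\label{sec:analysis}

Section~\ref{sec:outline} states two main lemmas and derives the competitive ratio from them.
The lemmas are proved in Sections~\ref{sec:dual} and~\ref{sec:decay}.

\subsection{Outline of the Main Proof}
\label{sec:outline}

Let $\pi_a^i$ be the profile of $a$ after impression $i$, and put
\[
  M_a=\sum_i x_{i,a}w_{i,a},\qquad M=\sum_{a\in A}M_a .
\]
The first lemma holds on every graph. It says that the profiles achieve the target
ratio with some room to spare.

\begin{lemma}
\label{lem:profiles}
We have $\sum_{a}\mu(\pi_a^n)\ge\gamma\,\OPT+M/m$.
\end{lemma}

The second says that this room covers the difference between the profiles and the actual records.

\begin{lemma}
\label{lem:decay}
Suppose that every forward cycle has length at least $8m^2\ln m+4$.
Then the final record of every advertiser $a$ satisfies
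$\E[w_{\Rec_a,a}]\ge\mu(\pi_a^n)-M_a/m$.
\end{lemma}

\begin{theorem}
\label{thm:main}
For every integer $m\ge20$, the algorithm $\SR(m)$ is $(1-1/e-12/m)$-competitive on
instances whose forward cycles all have length at least $8m^2\ln m+4$.
\end{theorem}

\begin{proof}
A nonzero record is an impression that was assigned to its advertiser. By the two lemmas,
\[
  \E[\ALG]\ge\sum_a\E[w_{\Rec_a,a}]\ge\sum_a\mu(\pi_a^n)-M/m\ge\gamma\,\OPT. \qedhere
\]
\end{proof}

For large $g$, Theorem~\ref{thm:intro} follows by choosing the largest $m$ with
$8m^2\ln m+4\le g$. For bounded $g$ its statement is trivial.

\subsection{Lower Bounding the Value of the Profiles}
\label{sec:dual}

The heart of the primal-dual analysis is the following inequality for one solo race.
It has no error term, and it holds for every speed. We prove it in Appendix~\ref{app:analysis}.

\begin{lemma}
\label{lem:onerace}
Let $\pi$ be a nondecreasing profile, let $w\ge0$ and $y\in(0,1]$, and let $r'$ and $\V$
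be as in~\eqref{eq:V}. Then
\[
  \E\bigl[\V\,\bigl(1-(1-y)e^{-r'}\bigr)\bigr]\ \ge\ \mu(\pi)-\alpha(\pi)+\Gamma yw .
\]
\end{lemma}

Next we account for the slots, the rounding, and the resets.

\begin{lemma}
\label{lem:onestep}
Let $\pi$ be nondecreasing and let $x\in(0,1]$. Write $\pi'=\pi[x]$, and suppose that
$\alpha(\pi')\le\gamma w$. Then
\begin{align}
  \alpha(\pi')&\ge\alpha(\pi)-xw/m, \label{eq:drop}\\
  \mu(\pi')-\alpha(\pi')&\ge\mu(\pi)-\alpha(\pi)+x\bigl(\gamma w-\alpha(\pi')\bigr)+2xw/m. \label{eq:gain}
\end{align}
\end{lemma}

\begin{proof}
Write $\mu_y=\mu(R_y\pi)$ and $\alpha_y=\alpha(R_y\pi)$, and let $p=\Pr[\Y>0]\le mx$.
By Lemma~\ref{lem:race}, the profile $R_y\pi$ is entrywise at least a doubly stochastic
image of $\pi$. It follows that $\pi'$ is entrywise at least $1-\rho p$ times such an image.
So~\eqref{eq:rearr} gives
\[
  \alpha_y\ge\alpha_0\qquad\text{and}\qquad\alpha(\pi')\ge(1-\rho p)\,\alpha_0 .
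\]
As $\gamma\le(1-\rho)\Gamma$, the hypothesis implies $\alpha_0\le\Gamma w$.
Together with $\rho p\le x/m$, this proves~\eqref{eq:drop}.
It also gives $\mu_0\le e\Gamma w\le2w$, and hence $\alpha_y\le\mu_y\le\mu_0+yw\le3w$.

Let $y$ be a positive multiple of $1/m$. We have $\mu_y=\E[\V]$.
Since $e^{-r}$ varies by at most $1/K$ within a slot,
\[
  \alpha_y\le\E[\V e^{-r'}]+3w/K\le\E[\V e^{-r'}]+3yw/m .
\]
Lemma~\ref{lem:onerace} now yields
\begin{equation}
\label{eq:grid}
  \mu_y-(1-y)\alpha_y\ge\mu_0-\alpha_0+(\Gamma-3/m)\,yw,
\end{equation}
which also holds for $y=0$. In particular,
$0\le\alpha_y-\alpha_0\le\mu_y-\mu_0+y\alpha_y\le4yw$.
Because $\E[\Y]=x$ and $\Y-x\le1/m$, we get
\[
  \E[(\Y-x)\alpha_{\Y}]=\E[(\Y-x)(\alpha_{\Y}-\alpha_0)]\le4xw/m .
\]
Averaging~\eqref{eq:grid} over $\Y$ and subtracting this bound gives
\[
  \E[\mu_{\Y}-(1-x)\alpha_{\Y}]\ge\mu_0-\alpha_0+(\Gamma-7/m)\,xw .
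\]
The reset lowers $\mu$ by at most $3\rho pw\le3xw/m$, and neither the reset nor the
sorting raises $\alpha$. Therefore
\[
  \mu(\pi')-(1-x)\alpha(\pi')\ge\mu_0-\alpha_0+(\Gamma-10/m)\,xw,
\]
which is~\eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:profiles}]
Let $\beta_i$ be the maximum of $0$ and the numbers $\gamma w_{i,a}-\alpha(\pi_a^i)$ for $a\in N(i)$.
These numbers are the partial derivatives of the objective in line~3 at its maximizer.
First-order optimality therefore gives two facts. If $x_{i,a}>0$, then
$\gamma w_{i,a}-\alpha(\pi_a^i)=\beta_i\ge0$. If $\beta_i>0$, then $\sum_a x_{i,a}=1$.

Hence Lemma~\ref{lem:onestep} applies whenever $x_{i,a}>0$, and the profile is unchanged
when $x_{i,a}=0$. Summing~\eqref{eq:gain} over all $i$ and $a$, we obtain
\begin{equation}
\label{eq:sum}
  \sum_a\mu(\pi_a^n)\ge\sum_a\alpha(\pi_a^n)+\sum_i\beta_i+2M/m .
\end{equation}
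By~\eqref{eq:drop}, every edge $(i,a)$ satisfies
\[
  \gamma w_{i,a}\le\beta_i+\alpha(\pi_a^i)\le\beta_i+\alpha(\pi_a^n)+M_a/m .
\]
Summing over an optimal matching gives
$\gamma\,\OPT\le\sum_i\beta_i+\sum_a\alpha(\pi_a^n)+M/m$.
Combining this with~\eqref{eq:sum} completes the proof.
\end{proof}

\subsection{Decay of Correlations}
\label{sec:decay}

Throughout this subsection, fix an advertiser $a$ and assume the hypothesis of
Lemma~\ref{lem:decay}. Put $p_t=\Pr[\Y_{t,a}>0]\le mx_{t,a}$.
All norms are taken with respect to the uniform probability measure.

\textbf{The Ideal Chain.}
Consider the Markov chain on pairs $(\Slot_a,\Rec_a)$ that follows Algorithm~\ref{alg:main},
with the same shares, profiles, and permutations, but in which every race is a solo race.
In this \emph{ideal chain} the slot is always uniform, and the expected weight of the
record after step $t$, given that the slot is $z$, equals $\pi_a^t(z)$.
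This follows by induction on $t$. A winner in slot $z$ replaces its record exactly when
$\pi_a(z)\le w_{t,a}$, so its expected weight becomes $\max\{\pi_a(z),w_{t,a}\}$, as in~\eqref{eq:V}.
The rounding, the reset, and the sorting then match the definition of $\pi_a[x]$.
In particular, the final record of the ideal chain has expected weight $\mu(\pi_a^n)$.

Now fix an impression $s$ with $a\in N(s)$. For $t\ge s$ and $z\in[K]^A$, define
\[
  f_t(z)=\Pr\bigl[\Rec_a=s\text{ after step }t\ \big|\ \text{the slots after step $t$ are }z\bigr].
\]
Let $\bar f_t(z_a)$ be the average of $f_t$ over all coordinates other than $a$, and let
$f_t^*(z_a)$ be the corresponding conditional probability in the ideal chain.
For $B\subseteq A$, let $E_B$ be the operator that averages a function over the coordinates in $B$.

\begin{lemma}
\label{lem:hybrid}
We have
$\|\bar f_n-f_n^*\|_1\le\sum_{t>s}p_t\,\|f_{t-1}-E_{N(t)\setminus\{a\}}f_{t-1}\|_2$.
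\end{lemma}

\begin{proof}
The slots are independent and uniform before step $s$, so $\bar f_s=f_s^*$.
By Lemma~\ref{lem:invariant}, $f_t$ is the density of the slots on the event $\Rec_a=s$.
For $t>s$ it is therefore obtained from $f_{t-1}$ by a linear map that does not increase $L^1$ norms.
The same is true of the ideal update of $f^*_{t-1}$.

Condition on the rounded shares at step $t$. If $a\notin J$, or if a reset occurs,
then $\bar f_{t-1}$ is updated exactly as in the ideal chain.
Otherwise, split $f_{t-1}$ into $E_{N(t)\setminus\{a\}}f_{t-1}$ and a remainder.
Under the first part, the opponents of $a$ are uniform and independent of its slot,
so this part contributes the ideal update of $\bar f_{t-1}$.
The remainder contributes an error of at most its $L^1$ norm, which is at most its $L^2$ norm.
This case has probability at most $p_t$, and the claim follows by summing over $t$.
\end{proof}

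\textbf{A Weighted Norm.}
Let $d_t(b)$ be the least number of impressions on a path from $a$ to the advertiser $b$
whose impressions appear in increasing order and are at most $t$.
Thus $d_t(a)=0$, and $d_t(b)=\infty$ if there is no such path.
Put $L=\lceil4m^2\ln m\rceil$ and
\[
  \ell_t(b)=\min\bigl\{\max\{d_t(b)-1,0\},\,L\bigr\}.
\]
These labels have four properties.
\begin{enumerate}
\item[(i)] $\ell_t\le\ell_{t-1}$.
\item[(ii)] The values of $\ell_t$ on $N(t)$ differ by at most one.
\item[(iii)] If $a\in N(t)$, then $\ell_t=0$ on $N(t)$.
\item[(iv)] If $a\in N(t)$, then $\ell_{t-1}=L$ on $N(t)\setminus\{a\}$.
\end{enumerate}
The first three are immediate. For (iv), a path from $a$ to $b\in N(t)\setminus\{a\}$
with $k$ increasing impressions, all earlier than $t$, closes through $t$ to a forward cycle
of length $2k+2$. Hence $k-1\ge L$.

We use the orthogonal (Hoeffding) decomposition $f=\sum_{S\subseteq A}f_S$ of a function
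on $[K]^A$. Here $f_S$ depends only on the coordinates in $S$ and has mean zero in each of them.
The operator $E_B$ deletes exactly those components with $S\cap B\ne\emptyset$.
Let $\ell_t(S)=\max_{b\in S}\ell_t(b)$, with $\ell_t(\emptyset)=0$, and define
\[
  \|f\|_{(t)}^2=\sum_{S\subseteq A}(1-\rho)^{-2\ell_t(S)}\,\|f_S\|_2^2 .
\]

\begin{lemma}
\label{lem:contract}
We have $\|f_s\|_{(s)}\le p_s$, and
$\|f_t\|_{(t)}\le(1-\rho p_t)\,\|f_{t-1}\|_{(t-1)}$ for every $t>s$.
\end{lemma}

\begin{proof}
The function $f_s$ depends only on the coordinates in $N(s)$, whose labels are zero by (iii).
Moreover, $0\le f_s\le p_s$, because the slots after step $s$ are independent of the rounded shares.
This proves the first claim.

For the second, (i) gives $\|f_{t-1}\|_{(t)}\le\|f_{t-1}\|_{(t-1)}$.
The sorting permutations act on individual coordinates, so they preserve $\|\cdot\|_{(t)}$.
Condition on the rounded shares at step $t$, and from now on omit the dummy from $J$.
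By Lemma~\ref{lem:race}, the race acts on densities by a doubly stochastic matrix $U$
on the coordinates in $J$.
Any nonnegative matrix with row and column sums at most one is a contraction in $L^2$.
We bound the conditional update in two cases.

\emph{Case 1 ($a\in J$).}
A reset erases the record. The update is therefore $(1-\rho)U'$, where $U'$ retains only
those transitions of the race in which the record is not replaced.
Thus $U'$ is an $L^2$ contraction acting on the coordinates in $J$.
It preserves, for each $S_0\subseteq A\setminus J$, the span of the components with $S\setminus J=S_0$.
By (iii), the label $\ell_t(S)$ is constant on each such span.
So the update has norm at most $1-\rho$ with respect to $\|\cdot\|_{(t)}$.

\emph{Case 2 ($a\notin J$).}
The update is $(1-\rho)U+\rho E_J$, which fixes every component with $S\cap J=\emptyset$.
For $S_0\subseteq A\setminus J$, consider the span of the components with
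$S\setminus J=S_0$ and $S\cap J\ne\emptyset$.
Since $U$ is doubly stochastic, it commutes with $E_J$ and preserves this span.
The operator $E_J$ vanishes on the span, so there the update multiplies $L^2$ norms by at most $1-\rho$.
By (ii), the weights $(1-\rho)^{-\ell_t(S)}$ within the span differ by a factor of at most $(1-\rho)^{-1}$.
Hence the update has norm at most one on the span with respect to $\|\cdot\|_{(t)}$.
All of these subspaces are orthogonal for the weighted norm, so the bound holds on the whole space.

Case 1 has probability $p_t$. The triangle inequality, applied to the average over
the rounded shares, finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
If $p_t>0$, then $a\in N(t)$. By (iv), every component of
$f_{t-1}-E_{N(t)\setminus\{a\}}f_{t-1}$ then has label $L$ at time $t-1$.
The $L^2$ norm of this function is thus at most $(1-\rho)^L\|f_{t-1}\|_{(t-1)}$.
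Lemmas~\ref{lem:hybrid} and~\ref{lem:contract} give
\[
  \|\bar f_n-f^*_n\|_1
  \le(1-\rho)^L\,p_s\sum_{t>s}p_t\prod_{s<u<t}(1-\rho p_u)
  \le\frac{(1-\rho)^L\,p_s}{\rho}
  \le m^{-4}\cdot mx_{s,a}\cdot m^2=\frac{x_{s,a}}m ,
\]
where the second inequality is a telescoping sum.
So the probability that the final record of $a$ is $s$ differs by at most $x_{s,a}/m$
between the algorithm and the ideal chain.
Multiplying by $w_{s,a}$ and summing over $s$ proves the lemma.
\end{proof}

\section{Optimality at Every Girth}
\label{sec:hard}

The triangular instance of~\cite{KVV90} is full of short cycles. We use a sparse random version of it.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix integers $R\ge d\ge2$, put $q_k=(1-1/d)^k$, and start with $N$ active advertisers,
where $N$ is a large multiple of $d^R$. There are $R$ rounds.
In round $k$, partition the $Nq_{k-1}$ active advertisers into groups of size $d$,
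choosing the groups one at a time uniformly at random.
For each group, release an impression with unit-weight edges to its members,
unless this would create a cycle shorter than $g$, in which case the impression is withheld.
At the end of the round, one uniformly random member of each group becomes inactive.
The resulting graph has girth at least $g$.

All degrees are at most $R$, so every advertiser is within distance $g$ of at most
$C=C(R,g)$ others. As long as $\sqrt N$ advertisers remain ungrouped in the current round,
the next impression is withheld with probability $O(d^2C/\sqrt N)$.
Hence $O(\sqrt N)$ impressions are withheld in expectation, for fixed $d$, $R$, and $g$.
Matching each released impression to the member of its group that becomes inactive gives
\[
  \E[\OPT]\ge N(1-q_R)-O(\sqrt N).
\]

Now consider any online algorithm. Its value is at most the number of advertisers still active
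after round $d$, plus the number of impressions assigned to advertisers that are inactive by then.
Whichever advertiser receives an impression of round $k\le d$, it becomes inactive by
the end of round $d$ with conditional probability $1-q_d/q_{k-1}$. Thus
\[
  \E[\ALG]\le Nq_d+\sum_{k=1}^d\frac{Nq_{k-1}}d\Bigl(1-\frac{q_d}{q_{k-1}}\Bigr)=N(1-q_d).
\]
Letting $N$, then $R$, and then $d$ tend to infinity bounds the competitive ratio by $1-1/e$.
\end{proof}

\section{Conclusion}

As the girth grows, the optimal competitive ratio of online weighted bipartite matching
with free disposal tends to $1-1/e$, the value for unweighted matching.
The race keeps the states of the advertisers independent on every graph, and the
primal-dual analysis of the profiles also holds on every graph.
The hypothesis on cycles enters only in Lemma~\ref{lem:decay}.
Whether $1-1/e$ can be attained in the presence of short forward cycles remains open.

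\appendix

\section{Missing Analysis from Section~\ref{sec:alg}}
\label{app:alg}

\begin{proof}[Proof of Lemma~\ref{lem:race}]
By memorylessness, independent variables $X_b\sim\mathrm{Exp}(y_b)$ with $\sum_by_b=1$
can be generated as follows. Choose the minimizer with probabilities $y_b$,
draw the minimum independently from $\mathrm{Exp}(1)$, and add to it an independent
$\mathrm{Exp}(y_b)$ overshoot for every other index $b$.

Apply this description to $X_b=-\ln(1-r_b)/y_b$. It shows that $b$ wins with probability $y_b$.
The overshoot of a loser is $-\ln(1-u_b)/y_b$, so given the winner, the values $u_b$
of the losers are independent and uniform.
Now put $X'_b=-\ln(r'_b)/y_b$. For the winner, $X'_b=\theta'$.
For a loser, $X'_b=\theta'+(-\ln u_b)/y_b$, and the second term is an independent
$\mathrm{Exp}(y_b)$ variable. This is the same description again.
Hence the $X'_b$ are independent with laws $\mathrm{Exp}(y_b)$, and the $r'_b$ are independent and uniform.
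\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:invariant}]
The shares, profiles, and permutations are computed from the weights and the earlier
profiles alone, so they are deterministic. Fix all rounded shares and reset coins.
Each step then consists of a reset or a race on a fixed set $J$, followed by fixed
permutations of individual coordinates. A reset and a permutation preserve the uniform
law on $[K]^A$. So does a race, by Lemma~\ref{lem:race}, because a uniform position
in a uniform slot is uniform on $(0,1)$.
\end{proof}

\section{Missing Analysis from Section~\ref{sec:analysis}}
\label{app:analysis}

\begin{proof}[Proof of Lemma~\ref{lem:onerace}]
Put $c(r)=1-(1-y)e^{-r}$ and $h(q)=\int_0^q(1-e^{-r})\,dr=q-1+e^{-q}$.
Write $\E[X;\mathcal E]$ for $\E[X\mathbf 1_{\mathcal E}]$, and for $q\in[0,1]$ define
\begin{align*}
  H(q)&=\E[c(r');\,r\le q,\text{ the advertiser loses}], & S(q)&=h(q)-H(q),\\
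  T(q)&=\E[c(r');\,r>q]-\bigl(h(1)-h(q)\bigr).
\end{align*}
The position $r'$ is uniform, so $\E[c(r')]=1-(1-y)\Gamma$. Also $h(1)=1-\Gamma$.

\textbf{Reduction to One Level.}
We must show that
\[
  \E[\V c(r')]-\E[\pi(r)(1-e^{-r})]-\Gamma yw\ge0 .
\]
Write each of $\V$, $\pi(r)$, and $w$ as the integral over $v\ge0$ of the indicator that it exceeds $v$.
Fix $v$. Since $\pi$ is nondecreasing, the event $\pi(r)\le v$ has the form $r\le q$, up to a null set.
If $v<w$, then $\V>v$ unless $r\le q$ and the advertiser loses, so the integrand equals
\[
  1-(1-y)\Gamma-H(q)-\bigl(h(1)-h(q)\bigr)-\Gamma y=S(q).
\]
If $v\ge w$, then $\V>v$ exactly when $r>q$, so the integrand equals $T(q)$.
It therefore suffices to prove $S\ge0$ and $T\ge0$.
For $y=1$ this is clear, since the advertiser always wins and $c=1$. Assume that $y<1$.

\textbf{The Law of a Solo Race.}
Let $\kappa=(1-y)/y$. Let $\F=e^{-y\theta_0}$, where $\theta_0\sim\mathrm{Exp}(1-y)$
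is the minimum over the opponents, and let $\B=e^{-y\theta'}$.
These variables are independent, with $\Pr[\F\le s]=s^\kappa$ and $\Pr[\B\le s]=s^{1/y}$ for $s\in[0,1]$.
The advertiser wins if $1-r>\F$, and then $r'=\B$. Otherwise $r'=(1-(1-r)/\F)\,\B$.

For smooth $\phi$, integration by parts gives
\begin{equation}
\label{eq:parts}
  \E[\phi(\B)]=\phi(1)-y\,\E[\B\phi'(\B)].
\end{equation}
For $u\in[0,1]$, put
\[
  b(u)=\E[e^{-u\B}],\qquad j(u)=(u\,b(u))'=\E[(1-u\B)e^{-u\B}]\ge0 .
\]
Taking $\phi(s)=e^{-us}$ in~\eqref{eq:parts} yields
\begin{equation}
\label{eq:bj}
  (1-y)\,b(u)=e^{-u}-y\,j(u).
\end{equation}
Consequently $k(u):=\E[c(u\B)]=1-e^{-u}+yj(u)$, and $\int_0^uk=h(u)+yu\,b(u)$.

On $[0,1)$ we use the operator
\[
  \mathcal Lf=f+y(1-q)f'=y(1-q)^{1+1/y}\bigl((1-q)^{-1/y}f\bigr)'.
\]
The second form shows that if $f(q_0)\ge0$ and $\mathcal Lf\ge0$ on $[q_0,1)$,
then $f\ge0$ on $[q_0,1)$. Our functions are continuous, so the conclusion extends to $q=1$.

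\textbf{Proof that $S\ge0$.}
Condition on $\F=s>1-q$. The losing positions $r\in(1-s,q]$ are mapped linearly onto
$(0,1-(1-q)/s]$ by $r\mapsto1-(1-r)/s$. Hence
\[
  H(q)=\int_{1-q}^1\kappa s^{\kappa}\Bigl(\int_0^{1-(1-q)/s}k\Bigr)ds
      =\kappa(1-q)^{1/y}\int_0^q\frac{h(u)+yu\,b(u)}{(1-u)^{1+1/y}}\,du ,
\]
where we substituted $u=1-(1-q)/s$. It follows that $\mathcal LH=(1-y)\bigl(h(q)+yq\,b(q)\bigr)$.
Using $h(q)+(1-q)h'(q)=qe^{-q}$ and~\eqref{eq:bj}, we find
\begin{equation}
\label{eq:LS}
  \mathcal LS=yq\bigl(e^{-q}-(1-y)b(q)\bigr)=y^2q\,j(q)\ge0 .
\end{equation}
Since $S(0)=0$, we conclude that $S\ge0$.

\textbf{Proof that $T\ge0$.}
First let $q\le y$. On the event $r>q$, the position $r'$ has density at most one and total mass $1-q$. Thus
\[
  (1-y)\,\E[e^{-r'};r>q]\le(1-y)\int_0^{1-q}e^{-r}dr=(1-y)e^{q}\int_q^1e^{-r}dr\le\int_q^1e^{-r}dr ,
\]
because $(1-y)e^y\le1$. This is exactly the inequality $T(q)\ge0$.

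For $q\ge y$ we show that $\mathcal LT\ge0$.
The advertiser wins from position $r$ with probability $(1-r)^\kappa$, so
\[
  \E[c(r');\,r\le q,\text{ the advertiser wins}]=y\,k(1)\bigl(1-(1-q)^{1/y}\bigr).
\]
As $k(1)=\Gamma+yj(1)$, this gives $T(q)=S(q)-y^2j(1)+y\,k(1)(1-q)^{1/y}$.
The operator $\mathcal L$ annihilates the last term, so by~\eqref{eq:LS},
\[
  \mathcal LT=y^2\bigl(q\,j(q)-j(1)\bigr).
\]
Taking $\phi(s)=(1-s)e^{-s}$ in~\eqref{eq:parts} gives $j(1)=y\,\E[\B(2-\B)e^{-\B}]$.
The function $(2-s)e^{-s}$ is decreasing on $[0,1]$, so for $u\le1$,
\[
  -j'(u)=\E[\B(2-u\B)e^{-u\B}]\ge j(1)/y .
\]
Therefore $q\,j(q)\ge j(1)\bigl(q+(1-q)q/y\bigr)\ge j(1)$ for all $q\ge y$.
Thus $\mathcal LT\ge0$ on $[y,1)$. Since $T(y)\ge0$, the proof is complete.
\end{proof}

\end{document}
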